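\documentclass[twocolumn]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{fact}{Fact}

\newcommand{\sharpp}{\ensuremath{\#\mathrm{P}}}
\newcommand{\realizations}{\textsc{\#Realizations}}
\DeclareMathOperator{\vcol}{vcol}
\DeclareMathOperator{\ecol}{ecol}
\DeclareMathOperator{\eul}{eul}
\DeclareMathOperator{\rlz}{real}

\title{Counting the Elections of a Position Matrix:\\ An Elementary Hardness Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boehmer et al.\ proved that it is $\sharpp$-complete to count the elections
with a given position matrix, even for three votes. Their proof depends,
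through a Holant problem, on the hardness of the Tutte polynomial of planar
graphs. We give a short proof that starts from counting the vertex
$3$-colorings of an arbitrary graph. The reduction makes a single query,
divides the answer by a known number, and takes the remainder modulo a power
of three. It needs no planarity, graph polynomials, or interpolation.
\end{abstract}

\section{Introduction}

A position matrix records how many voters put each candidate in each place of
their rankings. Such matrices underlie the maps of elections of
\citet{szufa}, and one may ask how many elections a single matrix stands for.
There is always at least one \citep{compass}, but \citet{source} showed that
finding the exact number is $\sharpp$-complete, already for three voters. Our
goal is to prove their theorem by simpler means.

The original proof, which is the only one we know of, comes at the end of a
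long chain. It begins with the theorem of \citet{vertigan} on the complexity
of the Tutte polynomial of planar graphs, applied at the point $(4,4)$. An
identity of \citet{ellis} expresses this evaluation as a weighted sum over the
Eulerian colorings of a directed medial graph. \citet{cgw} turn the sum into a
Holant problem. Finally, \citet{source} simulate the Holant weights by
four-cycles, obtain the hardness of counting $3$-edge-colorings of $3$-regular
bipartite graphs, and read these colorings as elections. These last steps are
short, because most of the difficulty lies in the results that precede them.

We replace the chain with two counting arguments. First, we turn any graph
into a digraph whose Eulerian colorings, counted \emph{without} weights and
modulo a power of three, give the number of vertex $3$-colorings of the graph.
Second, we give a ten-vertex bipartite gadget that enforces the Eulerian
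condition and has exactly four edge colorings whenever the condition holds.
The gadget is larger than a four-cycle, but it contributes only a constant
factor, and this is what frees us from the Tutte polynomial. The only result
that we import is the textbook hardness of counting vertex $3$-colorings.

Several ingredients come from earlier work. The passage from edge colorings to
elections is that of \citet{source}, and their four-cycle, itself inspired by
\citet{cgw}, is a part of our gadget. Eulerian colorings, and the view of a
vertex as a directed cycle, come from the theory of medial graphs used in the
chain above. \citet{cgw} also reduce vertex colorings to edge colorings, by
interpolation, when there are more colors than the degree. Modular arithmetic
in counting reductions goes back to \citet{valiant}, and \citet{bw} use
divisibility to discard unwanted configurations when counting Eulerian
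circuits. The closest relative of our first step is Lemma~2.3 of \citet{hy},
where paths of doubled edges, used earlier by \citet{hl}, make the number of
unwanted orientations divisible by a large power of two.

\section{Preliminaries}

We write $[k]$ for $\{1,\dots,k\}$. As in the results on which the original
proof rests, $\sharpp$-hardness refers to polynomial-time Turing reductions.

\subsection{Elections and Position Matrices}

A \emph{vote} is a strict ranking of the candidates $c_1,\dots,c_m$, and an
\emph{election} is a multiset of votes. A \emph{position matrix} is an
$m\times m$ matrix $X$ of nonnegative integers whose rows and columns all have
the same sum~$n$. An election \emph{realizes} $X$ if, for all $i,j\in[m]$,
exactly $X_{i,j}$ of its votes have $c_j$ in position~$i$. Such an election
has $n$ votes. We let $\rlz(X)$ be the number of elections that realize~$X$.

\subsection{Colorings}

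We always use three fixed, distinguishable colors, and our undirected graphs
are simple. A vertex coloring is \emph{proper} if adjacent vertices get
different colors, and an edge coloring is \emph{proper} if edges with a common
endpoint get different colors. We denote the numbers of such colorings of a
graph $G$ by $\vcol(G)$ and $\ecol(G)$.

\begin{fact}[\citealp{linial}]
Computing $\vcol(G)$ for a given graph $G$ is $\sharpp$-hard.
\end{fact}

An isolated vertex only multiplies $\vcol(G)$ by three, so we may assume that
$G$ is nonempty and has no such vertices. For digraphs we speak of
\emph{nodes} and \emph{arcs}.

\begin{definition}
Let $D$ be a \emph{2-in 2-out digraph}, that is, a loopless digraph in which
every node has two incoming and two outgoing arcs. A coloring of its arcs is
\emph{Eulerian} if at every node the incoming arcs and the outgoing arcs carry
the same multiset of colors. We let $\eul(D)$ be the number of Eulerian
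colorings.
\end{definition}

\section{Counting Elections}

The problem \realizations{} asks for $\rlz(X)$, given a position
matrix~$X$.\footnote{The entries are written in unary, so that a realizing
election has polynomial size. This is implicit in the membership argument of
\citet{source}. For three votes the encoding makes no difference.}

\begin{theorem}[\citealp{source}]\label{thm:main}
\realizations{} is $\sharpp$-complete. It remains so for $0/1$ matrices whose
realizing elections have three votes.
\end{theorem}

\subsection{Preparing for the Proof of Theorem~\ref{thm:main}}

Throughout this section, $G$ is a graph with vertex set $[k]$, nonempty edge
set $E$, and no isolated vertices, and
\[
  N=(k+1)\,|E|.
\]
Our main task is to express $\vcol(G)$ in terms of edge colorings.

\begin{theorem}\label{thm:edge}
Given $G$, one can construct in polynomial time a $3$-regular bipartite graph
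$H$, with $5N$ vertices on each side, such that
\[
  \vcol(G)=\frac{\ecol(H)}{4^N}\bmod 3^k .
\]
In particular, computing $\ecol$ is $\sharpp$-hard for $3$-regular bipartite
graphs.
\end{theorem}

We derive this theorem from two propositions. The first one leads from vertex
colorings to Eulerian colorings.

\begin{proposition}\label{prop:euler}
Given $G$, one can construct in polynomial time a 2-in 2-out digraph $D$ with
$N$ nodes such that $\eul(D)\equiv\vcol(G)\pmod{3^k}$.
\end{proposition}

\begin{figure}[t]
\centering
\begin{tikzpicture}[>=latex,thick,font=\small,
  nd/.style={circle,draw,inner sep=1pt,minimum size=5.5mm}]
  \foreach \i in {0,1,2,3}
    \node[nd] (e\i) at (1.5*\i,0) {$e_{\i}$};
  \foreach \i/\j in {0/1,1/2,2/3}{
    \draw[->] (e\i) to[bend left=30] node[above] {$x_{\j}$} (e\j);
    \draw[->] (e\j) to[bend left=30] node[below] {$y_{\j}$} (e\i);
  }
  \draw[->,dashed] (-1.1,0.55) -- node[above] {$x_0$} (e0);
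  \draw[->,dashed] (e0) -- node[below] {$y_0$} (-1.1,-0.55);
  \draw[->,dashed] (e3) -- node[above] {$x_4$} (5.6,0.55);
  \draw[->,dashed] (5.6,-0.55) -- node[below] {$y_4$} (e3);
\end{tikzpicture}
\caption{The part of $D$ for an edge $e=\{u,v\}$, with $k=3$. The cycle of $u$
runs to the right and that of $v$ to the left. Links are dashed.}
\label{fig:paths}
\end{figure}

\begin{proof}
For each edge $e=\{u,v\}$ with $u<v$, create nodes $e_0,\dots,e_k$ and two
directed paths: the path $e_0\to\dots\to e_k$, which belongs to $u$, and the
path $e_k\to\dots\to e_0$, which belongs to~$v$. Then, for each vertex of $G$,
put its paths in any cyclic order and add an arc from the end of each path to
the start of the next one (the same one, if the vertex has degree one). We
call these arcs the \emph{links} of the vertex. Every vertex has now become a
directed cycle, and every node lies on two of these cycles. Thus the resulting
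digraph $D$ is 2-in 2-out.

Fix a coloring of all the links, and let us count its Eulerian extensions.
Consider an edge $e=\{u,v\}$ with $u<v$, and name the colors as in
Figure~\ref{fig:paths}: the cycle of $u$ enters $e_i$ with color $x_i$ and
leaves it with color $x_{i+1}$, while the cycle of $v$ enters it with color
$y_{i+1}$ and leaves it with color~$y_i$. The colors $x_0$, $y_0$, $x_{k+1}$,
$y_{k+1}$ are those of links, so they are fixed. The Eulerian condition at
$e_i$ is the equality of multisets
\[
  \{x_i,y_{i+1}\}=\{x_{i+1},y_i\}.
\]
If $x_i\ne y_i$, it says that $(x_{i+1},y_{i+1})=(x_i,y_i)$. If $x_i=y_i$, it
says only that $x_{i+1}=y_{i+1}$. Going through $i=0,\dots,k$, we see that the
number of ways to color the two paths of $e$ is
\[
  w_e=\begin{cases}
    1   & \text{if } x_0=x_{k+1}\ne y_0=y_{k+1},\\
    3^k & \text{if } x_0=y_0 \text{ and } x_{k+1}=y_{k+1},\\
    0   & \text{otherwise.}
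  \end{cases}
\]

Paths of different edges share no nodes, so our coloring of the links has
$\prod_{e\in E}w_e$ Eulerian extensions. This product is $1$ if the first case
holds for every edge, and otherwise it is divisible by~$3^k$. The first case
holds for every edge exactly when all the links of each vertex have one color
and these colors differ for adjacent vertices. Such colorings of the links
correspond one-to-one to the proper vertex colorings of~$G$. Summing over all
colorings of the links gives the congruence.
\end{proof}

The second proposition concerns the gadget in Figure~\ref{fig:gadget}. Its two
sides are $\{p_1,\dots,p_5\}$ and $\{q_1,\dots,q_5\}$, and its thirteen inner
edges form three groups:
\begin{enumerate}
\item the \emph{grid}, with edges $p_1q_1$, $p_2q_2$, $p_1q_3$, $p_2q_3$,
  $p_3q_1$, $p_3q_2$, $p_3q_3$;
\item the \emph{connectors} $q_1p_4$ and $q_2p_5$;
\item the \emph{square}, with edges $p_4q_4$, $p_4q_5$, $p_5q_4$, $p_5q_5$.
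\end{enumerate}
There are also four dangling edges, namely the \emph{inputs} at $p_1,p_2$ and
the \emph{outputs} at $q_4,q_5$. With these, all ten vertices have degree
three.

\begin{figure}[t]
\centering
\begin{tikzpicture}[thick,font=\small,
  pv/.style={circle,draw,fill=black!15,inner sep=1pt,minimum size=5.5mm},
  qv/.style={circle,draw,inner sep=1pt,minimum size=5.5mm}]
  \node[pv] (p1) at (0,1.15) {$p_1$};
  \node[qv] (q3) at (0,0) {$q_3$};
  \node[pv] (p2) at (0,-1.15) {$p_2$};
  \node[qv] (q1) at (1.4,1.15) {$q_1$};
  \node[pv] (p3) at (1.4,0) {$p_3$};
  \node[qv] (q2) at (1.4,-1.15) {$q_2$};
  \node[pv] (p4) at (3,1.15) {$p_4$};
  \node[pv] (p5) at (3,-1.15) {$p_5$};
  \node[qv] (q4) at (4.4,1.15) {$q_4$};
  \node[qv] (q5) at (4.4,-1.15) {$q_5$};
  \draw (-1.1,1.15) -- node[above] {$a$} (p1);
  \draw (-1.1,-1.15) -- node[below] {$b$} (p2);
  \draw (p1) -- node[left] {$x$} (q3);
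  \draw (p2) -- node[left] {$y$} (q3);
  \draw (p3) -- node[above] {$z$} (q3);
  \draw (p1) -- node[above] {$x'$} (q1);
  \draw (p2) -- node[below] {$y'$} (q2);
  \draw (p3) -- (q1) (p3) -- (q2);
  \draw[dashed] (q1) -- (p4) (q2) -- (p5);
  \draw (p4) -- (q4) (p4) -- (q5) (p5) -- (q4) (p5) -- (q5);
  \draw (q4) -- (5.5,1.15) (q5) -- (5.5,-1.15);
\end{tikzpicture}
\caption{The gadget. From left to right: the inputs, the grid, the connectors
(dashed), the square, and the outputs. Edge labels are the colors from the
proof of Proposition~\ref{prop:gadget}.}
\label{fig:gadget}
\end{figure}

\begin{proposition}\label{prop:gadget}
A coloring of the four dangling edges extends to exactly four proper edge
colorings of the gadget if the inputs and the outputs carry the same multiset
of colors, and to none otherwise.
\end{proposition}

\begin{proof}
Let the inputs at $p_1,p_2$ have colors $a,b$. If $a\ne b$, let $t$ be the
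third color. We color the gadget from left to right and record which outputs
arise.

\emph{The grid.} The edges $p_1q_3$, $p_2q_3$, $p_3q_3$ get distinct colors
$x,y,z$ with $x\ne a$ and $y\ne b$. If $a=b$, there are two choices of
$(x,y)$. If $a\ne b$, there are three: $(b,a)$, $(b,t)$, and $(t,a)$. The
colors $x'$ of $p_1q_1$ and $y'$ of $p_2q_2$ are then determined by
\[
  \{a,x'\}=\{y,z\},\qquad \{b,y'\}=\{x,z\}.
\]
The pair $(p_3q_1,p_3q_2)$ must be colored $(x,y)$ or $(y,x)$. The first
option is always proper, and it forces the colors $(a,b)$ on the connectors.
The second is proper exactly if $x'\ne y$ and $y'\ne x$, that is, if
$(x,y)=(b,a)$, and then it forces $(b,a)$ on the connectors. So the grid has
two colorings if $a=b$ and four if $a\ne b$, and the connectors always carry
the multiset $\{a,b\}$.

\emph{The square.} If $a=b$, the square alternates between the other two
colors. This can happen in two ways, and both force the outputs $(a,a)$. If
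$a\ne b$, then each of $p_4,p_5$ has an edge of color $t$ in the square, and
these edges form one of its two perfect matchings. Either matching extends
uniquely. One forces the outputs $(a,b)$ and the other forces $(b,a)$.

Hence the outputs always carry $\{a,b\}$. Each such coloring of the outputs
arises $2\cdot2$ times if $a=b$, and $4\cdot1$ times if $a\ne b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Take the digraph $D$ from Proposition~\ref{prop:euler} and replace each node
with a copy of the gadget. For each arc, merge an output of the gadget at its
tail with an input of the gadget at its head, using every dangling edge once.
The resulting graph $H$ is $3$-regular, and each edge joins one of the $5N$
$p$-vertices to one of the $5N$ $q$-vertices. It is simple, because $D$ has no
loops and no vertex of the gadget has two dangling edges.

A coloring of the merged edges is a coloring of the arcs of~$D$. By
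Proposition~\ref{prop:gadget}, it has $4^N$ proper extensions to $H$ if it is
Eulerian, and none otherwise. Therefore
\[
  \ecol(H)/4^N=\eul(D)\equiv\vcol(G)\pmod{3^k}.
\]
Since $G$ has an edge, $0\le\vcol(G)<3^k$, so $\vcol(G)$ is the remainder.
\end{proof}

\subsection{The Proof of Theorem~\ref{thm:main}}

For membership in $\sharpp$, guess a list of $n$ votes and accept if it is in
nondecreasing lexicographic order and realizes the input matrix. Each
realizing election is accepted exactly once.

For hardness, we pass from graphs to matrices as \citet{source} do. Given $G$,
let $H$ be the graph from Theorem~\ref{thm:edge}. Treat one side of $H$ as
positions and the other as candidates. Set $X_{i,j}=1$ if position $i$ is
adjacent to candidate $c_j$, and $X_{i,j}=0$ otherwise. All rows and columns
of $X$ sum to three, so $X$ is a position matrix for three votes.

A vote is a perfect matching between positions and candidates, and three votes
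realize $X$ exactly when their matchings partition the edges of~$H$. Thus the
ordered triples of votes that realize $X$ correspond one-to-one to the proper
edge colorings of $H$, with one vote for each color. The votes in such a
triple are edge-disjoint, hence distinct, so each realizing election has six
orderings. It follows that $\ecol(H)=6\,\rlz(X)$ and
\[
  \vcol(G)=\frac{6\,\rlz(X)}{4^N}\bmod 3^k .
\]
We can build $X$ and evaluate this formula in polynomial time. So a single
query to \realizations{} yields $\vcol(G)$, which is $\sharpp$-hard to
compute.\qed

\begin{example}
Let $G$ be a single edge, so that $k=2$ and $N=3$. Then $D$ is a triangle with
arcs in both directions, and $\eul(D)=6+3\cdot3^2=33$. The matrix $X$ has $15$
rows and $4^3\cdot33/6=352$ realizations. From the answer $352$ the reduction
recovers $33\bmod 9=6=\vcol(G)$.
\end{example}

\section{Conclusions}

The number of vertex $3$-colorings of any graph can be read off the number of
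three-voter elections with a single position matrix. This gives elementary
proofs of Theorems~1 and~2 of \citet{source}. Those authors also remark that
their edge-coloring result extends to planar graphs. Our construction does not
preserve planarity and does not recover this extension, which plays no role in
the theorem on elections. Since our reduction takes a remainder, it needs
exact counts, and it has no bearing on approximate counting or sampling.

\end{document}
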